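\documentclass[10pt, oneside]{amsart}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\pd}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\si}{si}

\begin{document}

\title{Seifert manifolds with even multiplicities in the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
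A Seifert manifold over $S^2$ with Euler number zero can embed in $S^4$ only if its exceptional fibers occur in complementary pairs. Such a manifold is known to embed if at most one pair has even multiplicity. We settle the first remaining case in the locally flat category: two pairs whose multiplicities have greatest common divisor $2$. The answer is given by two integers read from a continued fraction. The same integers obstruct embeddings of arbitrary Seifert manifolds with two fibers of even multiplicity, which answers a question of Hillman. For example, if $0<a<b$ are even, then $S^2(a,-a,b,-b)$ has a locally flat embedding in $S^4$ exactly when $(a,b)=(8m+6,8m+10)$, although it never has a smooth one.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

If a Seifert manifold embeds in $S^4$, then its linking form is hyperbolic, and this forces the even multiplicities of its exceptional fibers to have the same $2$--adic valuation. In 2015, Hillman asked whether there is more to say~\cite{hillman:complements}.

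\begin{question}\label{q:hillman}
Do exceptional fibers of even multiplicity give further obstructions to embedding a Seifert manifold in $S^4$?
\end{question}

The question is sharpest when the Euler number is zero. For rational numbers $r_i=p_i/q_i>1$ in lowest terms, let $Y_g(r_1,\dots,r_k)$ be the Seifert manifold over the closed orientable surface of genus $g$ with Euler number zero and Seifert invariants $(p_1,q_1),(p_1,-q_1),\dots,(p_k,q_k),(p_k,-q_k)$. We omit $g$ when $g=0$. A Seifert manifold over $S^2$ with Euler number zero that embeds in $S^4$ must have this form~\cite{hillman:circle}, and $Y(r_1,\dots,r_k)$ does embed if at most one $p_i$ is even~\cite[Proposition 7.8]{issa-mccoy}. So the first undecided manifolds are the $Y(p/q,p'/q')$ with $p$ and $p'$ both even.

The goal of this paper is to answer Question~\ref{q:hillman} and to show that the resulting obstructions are complete when $\gcd(p,p')=2$. Embeddings are locally flat unless they are called smooth.

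A fraction $r=p/q>1$ with $p$ even has a unique expansion
$$r=[b_1,\dots,b_n]=b_1-\cfrac{1}{b_2-\cfrac{1}{\ddots-\cfrac{1}{b_n}}}$$
in which each $b_i$ is a nonzero even integer. The length $n$ is odd. Define
$$\sigma(r)=\sum_{i=1}^n\sgn(b_i),\qquad \lambda(r)=\frac{b_1+b_3+\dots+b_n}{2},\qquad \xi(r)=\sigma(r)-\lambda(r).$$
Up to sign, these are the signature, the linking number and the Murasugi signature of the two-bridge link of $r$, though we will not use this. For two such fractions $r$ and $r'$, consider the conditions
\begin{align}
\bigl|\,|\xi(r)|-|\xi(r')|\,\bigr|&\le 2,\tag{A}\label{A}\\
\lambda(r)&\equiv\pm\lambda(r')\pmod 8.\tag{B}\label{B}
\end{align}

\begin{theorem}\label{thm:main}
Let $r=p/q$ and $r'=p'/q'$, with $\gcd(p,p')=2$. For every $g\ge0$, the manifold $Y_g(r,r')$ embeds in $S^4$ if and only if \eqref{A} and \eqref{B} hold. The same is true if $r$ and $r'$ are each repeated any number of times.
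\end{theorem}

The necessity of these conditions requires no assumption on the base, the Euler number, or the greatest common divisor.

\begin{theorem}\label{thm:obstruction}
Let $M$ be a closed oriented Seifert manifold with two exceptional fibers whose normalized invariants are $(p,q)$ and $(p',q')$, where $p$ and $p'$ are even. Put $r=p/q$ and $r'=p'/q'$. If $M$ embeds in $S^4$, then \eqref{A} and \eqref{B} hold. If $M$ embeds smoothly, then $\lambda(r)=\pm\lambda(r')$.
\end{theorem}

For integers, the two theorems give a complete list.

\begin{corollary}\label{cor:pretzel}
Let $a_1,\dots,a_k$ be positive even integers. Then $Y_g(a_1,\dots,a_k)$ embeds in $S^4$ if and only if the $a_i$ are all equal or
$$\{a_1,\dots,a_k\}=\{8m+6,\ 8m+10\}\quad\text{for some } m\ge0.$$
In the second case there is no smooth embedding.
\end{corollary}

The smooth statement in Corollary~\ref{cor:pretzel} was already known from work of Donald~\cite{donald}, who showed that $Y(a,b)$ has no smooth embedding when $a$ and $b$ are distinct and even. The new ingredients here are the following.
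\begin{itemize}
\item Obstructions from even multiplicities that hold for locally flat embeddings.
\item A construction of embeddings that shows these obstructions to be sharp.
\item An extension of Donald's smooth obstruction from integers to all Seifert invariants.
\end{itemize}
We do not classify all Seifert manifolds with Euler number zero that embed. The cases left open are described in Section~\ref{section:remaining}.

\subsection{A brief history of embedded Seifert manifolds}\

Hantzsche observed that an embedding of a 3--manifold in $S^4$ splits its homology between the two complementary regions~\cite{hantzsche}. Gilmer and Livingston~\cite{gilmer-livingston} applied the signatures of Casson and Gordon~\cite{casson-gordon} to the characters that extend over each region. Our proof of \eqref{A} is an instance of their method. Rochlin invariants, which give \eqref{B}, are also a standard tool; see~\cite{budney-burton}.

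The systematic study of Seifert manifolds in $S^4$ began with Crisp and Hillman~\cite{crisp-hillman}, who embedded $Y_g(r_1,\dots,r_k)$ when every $p_i$ is odd. Donald~\cite{donald} brought in Donaldson's theorem and the $10/8$--theorem, and he constructed embeddings from doubly slice links. Issa and McCoy~\cite{issa-mccoy} reduced the case of Euler number zero to the embedding problem for Seifert manifolds over the disk, and they recorded that this case is unresolved. Hillman's monograph~\cite{hillman:book} surveys the locally flat theory.

Our construction first embeds the manifold in a connected sum of copies of $S^2\times S^2$ and then removes the summands by arithmetic and surgery. This is the strategy that Lee--Wilczy\'nski~\cite{lee-wilczynski} and Hambleton--Kreck~\cite{hambleton-kreck} used to represent homology classes by spheres.

\subsection{Organization}\

Section~\ref{section:setup} reduces the problem to the study of one 4--manifold and fixes a plumbing description of its boundary. Sections~\ref{section:top} and~\ref{section:smooth} contain the topological and smooth obstructions, which prove Theorem~\ref{thm:obstruction}. In Section~\ref{section:embedding}, we construct embeddings and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:pretzel}. Section~\ref{section:remaining} lists what remains open.

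\section{Seifert manifolds and their complements}\label{section:setup}

In this section, we collect the elementary facts used in both the obstructions and the construction.

\subsection{Seifert manifolds over the disk}\

Remove $k$ open disks from the interior of $D^2$, and take the product with $S^1$. Let $c_i$ be the boundary of the $i^\text{th}$ disk, and let $h$ be the circle factor. Define $N(r_1,\dots,r_k)$ by filling the $i^\text{th}$ inner torus along $p_ic_i+q_ih$. Its double is
$$\pd\bigl(N(r_1,\dots,r_k)\times I\bigr)=Y(r_1,\dots,r_k).$$
A Seifert manifold that has fibers with invariants $(p_i,q_i)$ contains $N(r_1,\dots,r_k)$ as the preimage of a disk in the base.

The next lemma is known in the smooth category~\cite{crisp-hillman,issa-mccoy}. Its proof works in both categories.

\begin{lemma}\label{lem:double}
Suppose that $N(r_1,\dots,r_k)$ lies in a closed 3--manifold $M$ that embeds in $S^4$. Then $N(r_1,\dots,r_k)\times I$ embeds in $S^4$ with locally flat boundary. Moreover, $Y_g(s_1,\dots,s_m)$ embeds for every $g$ and every list $s_1,\dots,s_m$ drawn from the $r_i$. If $M$ embeds smoothly, then so do these manifolds.
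\end{lemma}

\begin{proof}
The manifold $M$ has a bicollar. Hence any compact codimension zero submanifold of $M$ can be thickened in $S^4$, and its double embeds. This proves the first claim and embeds $Y(r_1,\dots,r_k)$.

Now remove a neighborhood of a regular fiber from $Y(r_1,\dots,r_k)$ and double again. The result embeds, and it has twice as many fibers of each type. After enough repetitions, we reach an embedded manifold that contains $N(s_1,\dots,s_m)$. Remove neighborhoods of $g$ regular fibers from this submanifold. The double of what remains is $Y_g(s_1,\dots,s_m)$.
\end{proof}

From now on, we fix $r=p/q$ and $r'=p'/q'$ with $p$ and $p'$ even. We write $N=N(r,r')$, $Y=Y(r,r')$, and $d=\gcd(p,p')$. We abbreviate $\lambda(r)$ and $\lambda(r')$ to $\lambda$ and $\lambda'$, and likewise for $\sigma$ and $\xi$.

The group $H_1(N)$ has generators $c,c',h$ and relations $pc+qh=p'c'+q'h=0$. It follows that
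$$H_1(N)\cong\Z\oplus\Z/d,\qquad H_2(N)=0.$$
Since $Y$ retracts onto $N$, and $H_1(Y,N)\cong H_1(N,\pd N)\cong H^2(N)$, we also have
$$H_1(Y)\cong\Z\oplus\Z/d\oplus\Z/d.$$

\subsection{An even plumbing}\label{subsec:plumbing}\

The expansion $r=[b_1,\dots,b_n]$ is found by repeatedly choosing the nearest even integer. Numerator and denominator have opposite parity at each step, so the choice is unique, and the denominators decrease in absolute value. Each tail $[b_i,\dots,b_n]$ has the sign of $b_i$. These tails are the entries of a rational diagonalization of the intersection form of the linear plumbing with weights $b_1,\dots,b_n$. That plumbing therefore has signature $\sigma$. Its determinant is $\pm p$, and reducing the matrix mod $2$ shows that $n$ is odd.

The manifold $Y$ is surgery on a $0$--framed unknot and four of its meridians, with coefficients $r,-r,r',-r'$. Thus $Y=\pd P$, where $P$ is the star-shaped plumbing with central weight $0$ and four legs. The weights on the legs are the entries of the expansions of $r$ and $r'$ and their negatives. We name the legs by the fractions $\pm r$ and $\pm r'$.

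Diagonalizing from the ends of the legs shows that a star-shaped plumbing with central weight $0$ and leg fractions $t_j$ has signature
\begin{equation}\label{eq:star}
\sum_j\sign(\text{leg } j)-\sgn\Bigl(\sum_j 1/t_j\Bigr).
\end{equation}
In particular, $\sign(P)=0$.

A character $\varphi\in H^1(Y;\Z/2)$ is determined by the set $w$ of vertices on whose meridians it is nonzero. All weights are even, so the sets that occur are those that contain an even number of neighbors of every vertex. Each leg has odd length. Working inward from the end of a leg, we find that $w$ contains no vertex in an even position and does not contain the central vertex. In each leg, it contains either all or none of the vertices in odd positions. Finally, it meets an even number of legs. So there are eight such sets.

Call $w$, or the corresponding character, \emph{mixed} if it meets exactly one leg $\epsilon r$ and exactly one leg $\epsilon'r'$, where $\epsilon,\epsilon'\in\{\pm1\}$. We call $(\epsilon,\epsilon')$ its \emph{type}. Regard $w$ as a union of disjoint spheres in $P$. Then
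\begin{equation}\label{eq:square}
w\cdot w=\begin{cases}2(\epsilon\lambda+\epsilon'\lambda')&\text{if $w$ is mixed of type $(\epsilon,\epsilon')$,}\\ 0&\text{if $w$ is not mixed.}\end{cases}
\end{equation}

A character on $N$ vanishes on $h$ and takes arbitrary values on $c$ and $c'$. The induced character on the double takes equal values on corresponding curves in the two halves. Hence \emph{a character on $Y$ extends over $N\times I$ if and only if it is not mixed.}

Since the weights are even, the same eight sets are the characteristic sublinks of $P$. They index the spin structures $\s_w$ on $Y$, where $\s_w$ extends over $P\setminus w$ and over no sphere of $w$~\cite[Section 5.7]{gompf-stipsicz}. Adding a character to a spin structure corresponds to taking the symmetric difference of sets. The Rochlin invariant is
\begin{equation}\label{eq:rochlin}
\mu(Y,\s_w)\equiv\sign(P)-w\cdot w=-w\cdot w\pmod{16}.
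\end{equation}

\subsection{The complement}\

\begin{lemma}\label{lem:complement}
Suppose that $N\times I\subset S^4$ has locally flat boundary, and let $W$ be the closure of its complement. Then the following hold.
\begin{enumerate}
\item $H_1(W)\cong\Z/d$, $\chi(W)=2$, $\sign(W)=0$, and the Kirby--Siebenmann invariant $\ks(W)$ vanishes.
\item Some mixed character extends over $W$.
\item For some mixed set $w$, the spin structure $\s_w$ extends over $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Alexander duality, $W$ is connected, with $H_1(W)\cong\Z/d$, $H_2(W)\cong\Z$ and $H_3(W)=0$. The intersection form of $W$ vanishes because $W\subset S^4$. Since $\ks$ is additive and $N\times I$ is smooth, $\ks(W)=0$.

The Mayer--Vietoris sequence gives
$$H^1(Y;\Z/2)\cong H^1(N\times I;\Z/2)\oplus H^1(W;\Z/2).$$
So the nonzero class $\varphi\in H^1(W;\Z/2)$ restricts to a mixed character. The manifold $W$ is spin, and its two spin structures differ by $\varphi$. Exactly one of their restrictions to $Y$ is therefore indexed by a mixed set.
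\end{proof}

\section{Topological obstructions to embedding}\label{section:top}

We apply a signature to the character in Lemma~\ref{lem:complement}(2) and the Rochlin invariant to the spin structure in Lemma~\ref{lem:complement}(3).

\subsection{The signature of the double cover}\

We use the $G$--signature theorem in the following form. If $\wt X\to X$ is a double cover of closed oriented 4--manifolds, branched over an oriented surface $F$ with a normal bundle, then
$$\sign(\wt X)=2\sign(X)-\tfrac12F\cdot F.$$
This holds for topological manifolds~\cite[Section 14B]{wall}.

\begin{lemma}\label{lem:rho}
Let $V$ be a compact oriented topological 4--manifold with boundary $Y$. Suppose that a mixed character of type $(\epsilon,\epsilon')$ extends over $V$, and let $\wt V$ be the double cover given by an extension. Then
$$\sign(\wt V)-2\sign(V)=-(\epsilon\xi+\epsilon'\xi').$$
\end{lemma}

\begin{proof}
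Let $w$ be the mixed set of the character. It is zero in $H_2(P,Y;\Z/2)$, and the double cover of $Y$ extends to a double cover $\wt P\to P$ branched over $w$.

The manifold $\wt P$ is again a star-shaped plumbing. A sphere of $w$ with weight $b$ lifts to a sphere of weight $b/2$. A sphere of weight $b$ that meets $w$ twice lifts to one sphere of weight $2b$. A sphere disjoint from $w$ lifts to two copies of itself.

So the central weight of $\wt P$ is $0$. The legs $-\epsilon r$ and $-\epsilon'r'$ each appear twice. The leg $\epsilon r$ becomes
$$[\epsilon b_1/2,\ 2\epsilon b_2,\ \epsilon b_3/2,\ \dots,\ \epsilon b_n/2]=\epsilon r/2.$$
Its tails are positive multiples of the original tails, so its signature is still $\epsilon\sigma$. The same holds for the leg $\epsilon'r'$. The reciprocals of the six leg fractions sum to zero. By~\eqref{eq:star},
$$\sign(\wt P)=(\epsilon\sigma+\epsilon'\sigma')-2(\epsilon\sigma+\epsilon'\sigma')=-(\epsilon\sigma+\epsilon'\sigma').$$
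Apply the $G$--signature theorem to $P\cup_Y-V$. Novikov additivity and~\eqref{eq:square} give
\begin{align*}
\sign(\wt V)-2\sign(V)&=\sign(\wt P)-2\sign(P)+\tfrac12w\cdot w\\
&=-\epsilon(\sigma-\lambda)-\epsilon'(\sigma'-\lambda').\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:A}
If $N\times I$ embeds in $S^4$ with locally flat boundary, then \eqref{A} holds.
\end{proposition}

\begin{proof}
Let $\wt W$ be the double cover of the complement given by Lemma~\ref{lem:complement}(2). We claim that $b_1(\wt W)=0$. Since $b_1(W)=0$, a nonzero class in $H^1(\wt W;\Q)$ would give a class of infinite order in $H^1(W;\Z^-)$, where $\Z^-$ denotes the integers twisted by the character. A cocycle for this class defines a homomorphism $\pi_1(W)\to\Z\rtimes\Z/2$ whose image is infinite dihedral. Then $H_1(W)$ maps onto $\Z/2\oplus\Z/2$, which is impossible because $H_1(W)$ is cyclic.

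The boundary of $\wt W$ is connected, so $b_3(\wt W)=b_1(\wt W,\pd\wt W)=0$. Since $\chi(\wt W)=4$, we get $b_2(\wt W)=3$. The invariant part of $H_2(\wt W;\Q)$ is an orthogonal summand isomorphic to $H_2(W;\Q)\cong\Q$, and the intersection form vanishes on it. Hence $|\sign(\wt W)|\le2$. By Lemma~\ref{lem:rho}, $|\epsilon\xi+\epsilon'\xi'|\le2$ for some signs $\epsilon$ and $\epsilon'$. This is equivalent to \eqref{A}.
\end{proof}

\subsection{The Rochlin invariant}\

\begin{proposition}\label{prop:B}
If $N\times I$ embeds in $S^4$ with locally flat boundary, then \eqref{B} holds.
\end{proposition}

\begin{proof}
A closed spin topological 4--manifold $X$ satisfies $\sign(X)\equiv8\ks(X)\pmod{16}$~\cite[Section 10.2]{freedman-quinn}. Let $w$ be as in Lemma~\ref{lem:complement}(3), and cap off $W$ with a smooth spin filling of $(Y,\s_w)$. We obtain
$$\mu(Y,\s_w)\equiv\sign(W)+8\ks(W)=0\pmod{16}.$$
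By~\eqref{eq:square} and~\eqref{eq:rochlin}, $\epsilon\lambda+\epsilon'\lambda'\equiv0\pmod8$, where $(\epsilon,\epsilon')$ is the type of $w$.
\end{proof}

\begin{example}\label{ex:integer}
For a positive even integer $a=[a]$, we have $\lambda(a)=a/2$ and $\xi(a)=1-a/2$. The manifold $Y(2,6)$ satisfies \eqref{A} but not \eqref{B}, while $Y(2,14)$ satisfies \eqref{B} but not \eqref{A}. Neither embeds, although all the multiplicities have $2$--adic valuation one.
\end{example}

\section{A smooth obstruction to embedding}\label{section:smooth}

In the smooth category, the congruence \eqref{B} lifts to an equality. As in~\cite{donald}, this comes from the $10/8$--theorem, which we use in its orbifold form.

Let a lens space $L$ bound a linear plumbing $X$, and let $\s$ be the spin structure on $L$ with characteristic sublink $w$. The Neumann--Siebenmann invariant is $\ol\mu(L,\s)=\sign(X)-w\cdot w$~\cite{neumann}. The next statement combines the theorem of Fukumoto and Furuta~\cite{fukumoto-furuta} with the calculation of the index defects of lens spaces in~\cite{ffu}; see also~\cite{ue}.

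\begin{theorem}\label{thm:ff}
Let $Z$ be a closed smooth spin 4--orbifold with $b_1(Z)=0$ and $b_2^\pm(Z)\le2$. Suppose that its singularities are cones on lens spaces $L_i$, oriented as the boundaries of the cones, with induced spin structures $\s_i$. Then
$$\sign(Z)+\sum_i\ol\mu(L_i,\s_i)=0.$$
\end{theorem}

\begin{proposition}\label{prop:smooth}
If $N\times I$ embeds smoothly in $S^4$, then $\lambda=\pm\lambda'$.
\end{proposition}

\begin{proof}
Let $W$ and $w$ be as in Lemma~\ref{lem:complement}(3). Let $X_1,\dots,X_4$ be disjoint regular neighborhoods of the legs in the interior of $P$. Form $P'$ by replacing each $X_i$ with the cone on $\pd X_i$, and put $Z=P'\cup_Y-W$. The spin structure $\s_w$ extends over $W$ and over $P\setminus w$. Since $w$ lies in the legs, $Z$ is a spin orbifold.

Both $P'$ and $W$ have the rational homology of $S^2$. Hence $b_1(Z)=0$ and $\chi(Z)=4$, so $b_2(Z)=2$. By Theorem~\ref{thm:ff} and additivity of the signature,
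$$0=\sign(Z)+\sum_i\sign(X_i)-w\cdot w=\sign(P)-\sign(W)-w\cdot w=-w\cdot w.$$
The result follows from~\eqref{eq:square}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
The manifold $M$ contains $N$. Apply Lemma~\ref{lem:double} and Propositions~\ref{prop:A}, \ref{prop:B} and~\ref{prop:smooth}.
\end{proof}

\begin{example}
Donald~\cite{donald} smoothly embedded a Seifert manifold that has fibers with invariants $(4,1)$ and $(12,5)$. This agrees with Theorem~\ref{thm:obstruction}, since both $4=[4]$ and $12/5=[2,-2,2]$ have $\lambda=2$ and $\xi=-1$.
\end{example}

\section{Embedding Seifert manifolds}\label{section:embedding}

In this section, we assume that $d=2$ and that \eqref{A} and \eqref{B} hold, and we build a complement for $N\times I$. We write $\mathbb H$ for the hyperbolic plane. A \emph{hyperbolic basis} is a family $e_i,f_i$ with $e_i\cdot f_j=\delta_{ij}$ and $e_i\cdot e_j=f_i\cdot f_j=0$. For a quadratic form over $\F_2$, we also require the form to vanish on each $e_i$ and $f_i$. A bar denotes reduction mod $2$. The reduction of an even lattice carries the quadratic form $\ol x\mapsto\frac12x\cdot x$.

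\subsection{A stable embedding}\

\begin{lemma}\label{lem:simply}
Let $V$ be a compact connected 4--manifold with boundary $Y$ and $\pi_1(V)\cong\Z/2$. If the map $\pi_1(Y)\to\pi_1(V)$ is a mixed character, then $V\cup_Y(N\times I)$ is simply connected.
\end{lemma}

\begin{proof}
The map $\pi_1(Y)\to\pi_1(N\times I)$ is onto, so the fundamental group of the union is a quotient of $\pi_1(V)$. If it were nontrivial, the mixed character would extend over $N\times I$.
\end{proof}

\begin{proposition}\label{prop:stable}
There is a smooth spin 4--manifold $V$ satisfying the hypotheses of Lemma~\ref{lem:simply} with the following properties.
\begin{enumerate}
\item $\sign(V)=0$, and the universal cover satisfies $|\sign(\wt V)|\le2$.
\item The manifold $X=V\cup_Y(N\times I)$ has intersection form $\mathbb H^m$ for some $m\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{A}, there is a mixed character $\varphi$ whose type satisfies $|\epsilon\xi+\epsilon'\xi'|\le2$.

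The four characters that are not mixed act on the spin structures of $Y$ with two orbits. One is indexed by the mixed sets and one by the other sets. By~\eqref{eq:square}, \eqref{eq:rochlin} and \eqref{B}, each orbit contains a spin structure with Rochlin invariant zero. The spin structures that extend over $N\times I$ form one of the orbits. Choose $\s'$ in the other orbit with $\mu(Y,\s')=0$, and put $\s=\s'+\varphi$. Then $\s$ extends over $N\times I$. Since $H_2(N\times I)=0$, we have $\mu(Y,\s)=0$ as well.

The group $\Omega_3^{\mathrm{Spin}}(B\Z/2)$ is cyclic of order $8$~\cite{kirby-taylor}. The assignment
$$(M,\mathfrak t,\psi)\longmapsto\mu(M,\mathfrak t)-\mu(M,\mathfrak t+\psi)\in\Z/16$$
is a homomorphism on this group. It takes the value $\pm2$ on $\mathbb{RP}^3$ with its nonzero character, so it is injective. Therefore $(Y,\s)$ bounds a smooth spin manifold $V$ over which $\varphi$ extends.

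We make $V$ connected and perform spin surgeries on circles until $\varphi\colon\pi_1(V)\to\Z/2$ is an isomorphism. Because $\mu(Y,\s)=0$, the signature of $V$ is divisible by $16$. We make it zero by connected sums with $K3$ surfaces of the appropriate orientation. Lemma~\ref{lem:rho} now gives (1).

The manifold $X$ is simply connected and spin, with signature zero. Its intersection form is therefore $\mathbb H^m$. Connected sums of $V$ with $S^2\times S^2$ make $m\ge3$.
\end{proof}

\subsection{Two facts about lattices}\

Both facts are standard, and we include the short deductions. Here $\Z_l$ denotes the $l$--adic integers.

\begin{lemma}\label{lem:lift}
For $m\ge3$, every hyperbolic basis of the quadratic space $\ol{\mathbb H}{}^m$ lifts to a hyperbolic basis of $\mathbb H^m$.
\end{lemma}

\begin{proof}
It suffices to lift every isometry. For $m\ge3$, the orthogonal group of $\ol{\mathbb H}{}^m$ is generated by the transvections in vectors on which the quadratic form is $1$~\cite{dieudonne}. Lift such a vector to $v=\sum(x_ie_i+y_if_i)$ with $x_i,y_i\in\{0,1\}$. The sum $\sum x_iy_i$ is odd, so $x_j=y_j=1$ for some $j$. Changing $y_j$ by an even integer makes $v\cdot v=2$. The reflection in $v$ is then integral and lifts the transvection.
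\end{proof}

\begin{lemma}\label{lem:local}
Let $M$ be a nondegenerate even lattice of rank $2m+2$, where $m\ge1$, with $|\sign(M)|\le2$. Suppose that $M\otimes\Z_l$ contains $\mathbb H^m\otimes\Z_l$ for every prime $l$. Then $M\cong\mathbb H^m\oplus B$ for some lattice $B$ of rank two.
\end{lemma}

\begin{proof}
The space $M\otimes\Q$ has Witt index at least $m$ over every completion of $\Q$. By the Hasse--Minkowski theorem, it is isometric to $(\mathbb H^m\otimes\Q)\oplus E$ for a rational plane $E$.

Write $M\otimes\Z_l=(\mathbb H^m\otimes\Z_l)\oplus B_l$. By Witt cancellation, $B_l$ is isometric to a lattice in $E\otimes\Q_l$. For almost all $l$, both $B_l$ and the completion of a fixed lattice in $E$ are unimodular, and hence isometric. Modifying that lattice at the remaining primes gives a lattice $B\subset E$ with $B\otimes\Z_l\cong B_l$ for all $l$~\cite[81:14 and 92:1]{omeara}.

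Thus $M$ and $\mathbb H^m\oplus B$ lie in the same genus. An indefinite even lattice of rank at least three is unique in its genus if its rank exceeds the minimal number of generators of its discriminant group by at least two~\cite[Corollary 1.13.3]{nikulin}. Here the rank is at least four and the discriminant group needs at most two generators.
\end{proof}

\subsection{The equivariant intersection form}\

Fix $V$, $X$ and $m$ as in Proposition~\ref{prop:stable}, and let $\varphi$ be the mixed character. Write $\pi_1(V)=\{1,T\}$ and $\Lambda=\Z[\pi_1(V)]$. The module $\pi_2(V)=H_2(\wt V)=H_2(V;\Lambda)$ carries the form
$$\langle x,y\rangle=x\cdot y+(x\cdot Ty)\,T.$$
We study it by setting $T=\pm1$. Let
$$M_+=H_2(V;\Z),\qquad M_-=H_2(V;\Z^-),\qquad \ol M=H_2(V;\F_2),$$
each with its intersection form. The images of $x,y\in\pi_2(V)$ in $M_\pm$ have product $x\cdot y\pm x\cdot Ty$. The forms on $M_\pm$ are even, because both reduce to the form on $\ol M$ and $V$ is spin.

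\begin{lemma}\label{lem:plus}
There is an isometry $M_+\cong\mathbb H^m\oplus\Z R$, where $R$ comes from $H_2(Y)$ and pairs trivially with every class.
\end{lemma}

\begin{proof}
Since $H_3(X)=H_1(X)=0$ and $H_2(N)=0$, the Mayer--Vietoris sequence reads
$$0\to H_2(Y)\to M_+\to H_2(X)\to H_1(Y)\to H_1(V)\oplus H_1(N)\to0.$$
As $d=2$, the last two groups are both isomorphic to $\Z\oplus\Z/2\oplus\Z/2$. The surjection between them is therefore injective. So $M_+$ is an extension of $H_2(X)=\mathbb H^m$ by $H_2(Y)\cong\Z$, and the map to $H_2(X)$ preserves intersection numbers.
\end{proof}

\begin{lemma}\label{lem:minus}
The group $M_-$ is a nondegenerate lattice of rank $2m+2$, with $|\sign(M_-)|\le2$ and $M_-/2M_-=\ol M$. For every odd prime $l$, the radical of $M_-\otimes\F_l$ has dimension at most one.
\end{lemma}

\begin{proof}
The pair $(V,Y)$ is $1$--connected. By duality, $H_3(V)$ and $H^3(V)$ vanish with all local coefficients. Also, $H_0(V;\Z^-)\cong\Z/2$ and $H_1(V;\Z^-)=H_1(\Z/2;\Z^-)=0$. The universal coefficient theorem now shows that $M_-$ is free of rank $\chi(V)=\chi(X)=2m+2$, and that $M_-\otimes\F=H_2(V;\F^-)$ for every field $\F$. The signature of $M_-$ is $\sign(\wt V)-\sign(V)$.

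By duality and the exact sequence of $(V,Y)$, the cokernel of the adjoint of the form on $M_-\otimes\F$ is $H_1(Y;\F^-)$. So the radical has the dimension of $H^1(Y;\F^-)$. We compute this dimension when $\operatorname{char}\F\ne2$, using the presentation
$$\pi_1(Y)=\langle c_1,\dots,c_4,h\mid [c_i,h],\ c_i^{p_i}h^{q_i},\ c_1c_2c_3c_4\rangle,$$
where $(p_1,\dots,p_4)=(p,p,p',p')$. The element $h$ acts trivially on $\F^-$. Exactly one of $c_1,c_2$ and exactly one of $c_3,c_4$ act by $-1$.

For a cocycle $u$, the commutator relations are equivalent to $u(h)=0$. The relation $c_i^{p_i}h^{q_i}$ then imposes no condition if $c_i$ acts by $-1$, since $p_i$ is even. It imposes $p_iu(c_i)=0$ if $c_i$ acts trivially. The last relation imposes one further independent condition, and the coboundaries form a line. Hence $\dim H^1(Y;\F^-)$ is the number of entries of $(p,p')$ that vanish in $\F$. This number is $0$ for $\F=\Q$. Because $\gcd(p,p')=2$, it is at most $1$ for $\F=\F_l$.
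\end{proof}

Let $Q$ be the quadratic form on $\ol M$ induced by the even lattice $M_-$. The universal coefficient theorem embeds $M_+/2M_+$ in $\ol M$. By counting dimensions, its image $U$ is a hyperplane.

\begin{lemma}\label{lem:glue}
If $a\in M_+$ and $b\in M_-$ have the same image in $\ol M$, then they are the images of a single class in $\pi_2(V)$, and $a\cdot a\equiv b\cdot b\pmod4$. Consequently
$$(U,Q)\cong\ol{\mathbb H}{}^m\oplus\F_2\ol R,\qquad\text{with } Q(\ol R)=0.$$
\end{lemma}

\begin{proof}
The exact sequence of coefficients $0\to\Lambda\to\Z\oplus\Z^-\to\F_2\to0$ provides a class $x\in\pi_2(V)$ with images $a$ and $b$. Represent $x$ by an immersed sphere with normal Euler number $\nu\in\Z$ and self-intersection number $\si(x)$. The involution on $\Lambda$ is trivial. So $\si(x)$ lies in $\Lambda$ itself, and Wall's formula~\cite[Theorem 5.2]{wall} reads
\begin{equation}\label{eq:wall}
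\langle x,x\rangle=2\si(x)+\nu.
\end{equation}
Thus $x\cdot Tx$ is even, and $a\cdot a-b\cdot b=2\,x\cdot Tx$ is divisible by $4$.

Every $a\in M_+$ has such a partner $b$, since $M_-\to\ol M$ is onto. So $Q|_U$ is the quadratic form induced by $M_+$, and Lemma~\ref{lem:plus} gives the last claim.
\end{proof}

\begin{lemma}\label{lem:split}
The lattice $M_-$ contains a copy of $\mathbb H^m$ whose reduction lies in $U$.
\end{lemma}

\begin{proof}
We first check the hypothesis of Lemma~\ref{lem:local}. Let $l$ be odd. By Lemma~\ref{lem:minus}, $M_-\otimes\F_l$ has a nonsingular subspace of dimension $2m+1$, and this contains $m$ orthogonal hyperbolic planes. For $l=2$, Lemma~\ref{lem:glue} shows that $(\ol M,Q)$ contains $m$ orthogonal hyperbolic planes. In each case, they lift to $M_-\otimes\Z_l$ by Hensel's lemma. Hence
$$M_-=\mathbb H^m\oplus B.$$

Next, we locate the radical of the bilinear form on $\ol M$. It lies in $\ol B$. It contains the nonzero class $\ol R$, which comes from the boundary. An alternating form on a plane is either nonsingular or zero, so the radical is all of $\ol B$. The radical of $U$ is $\F_2\ol R$, so $\ol B\cap U=\F_2\ol R$.

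Let $\theta\colon M_-\to\ol M/U=\F_2$ be the quotient map. By the last paragraph, we can choose $z\in B$ with $\theta(z)=1$. Put $k=\frac12z\cdot z$. On the summand $\mathbb H^m$, the map $\theta$ is given by pairing with a vector $v\in\ol{\mathbb H}{}^m$. By Witt's theorem and Lemma~\ref{lem:lift}, this summand has a hyperbolic basis $e_i,f_i$ for which $v$ is $0$, $\ol f_1$, or $\ol e_1+\ol f_1$. In each case, $\theta(e_i)=\theta(f_i)=0$ for $i\ge2$. Replacing $e_1$ by
$$e_1'=e_1+z-kf_1$$
gives a hyperbolic basis of another copy of $\mathbb H^m$.

If $v=0$, there is nothing to prove. If $v=\ol f_1$, then $\theta(e_1)=1$ and $\theta(f_1)=0$. Thus $\theta(e_1')=0$, and the new copy is as required.

Suppose that $v=\ol e_1+\ol f_1$, so that $\theta(e_1)=\theta(f_1)=1$. Then $U/\F_2\ol R$ has the symplectic basis
$$\ol e_1+\ol z,\quad \ol f_1+\ol z,\quad \ol e_2,\quad \ol f_2,\quad\dots,\quad \ol e_m,\quad \ol f_m.$$
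The form $Q$ takes the value $k$ on the first two vectors and vanishes on the others. Its Arf invariant is therefore $k$ mod $2$. By Lemma~\ref{lem:glue}, $k$ is even, so $\theta(e_1')=0$. Now $f_1$ is the only vector of the new basis on which $\theta$ is nonzero. We finish by applying the preceding case to the new splitting of $M_-$, with the roles of $e_1'$ and $f_1$ exchanged.
\end{proof}

\begin{proposition}\label{prop:hyperbolic}
There are classes $x_1,y_1,\dots,x_m,y_m\in\pi_2(V)$ with $\langle x_i,y_j\rangle=\delta_{ij}$ and $\langle x_i,x_j\rangle=\langle y_i,y_j\rangle=0$.
\end{proposition}

\begin{proof}
Take a hyperbolic basis of the sublattice in Lemma~\ref{lem:split}. Its reduction lies in $U$ and projects to a hyperbolic basis of $U/\F_2\ol R\cong\ol{\mathbb H}{}^m$. By Lemma~\ref{lem:lift}, this lifts to a hyperbolic basis of $\mathbb H^m\subset M_+$. Adding $R$ to some of the lifts changes no intersection numbers. In this way, we make their reductions in $U$ agree with those of the original basis.

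By Lemma~\ref{lem:glue}, the two bases are the images of classes $x_i,y_i\in\pi_2(V)$. An element of $\Lambda$ is determined by its values at $T=1$ and $T=-1$, so these classes have the stated products.
\end{proof}

\subsection{Freedman and the locally flat setting}\

We use the sphere embedding theorem in the following form~\cite{freedman-quinn}, \cite[Section 20.3]{bkkpr}.

\begin{theorem}\label{thm:freedman}
Let $V$ be a connected 4--manifold with finite fundamental group. Let $x_i$ and $y_i$ be immersed spheres with trivial normal bundles such that $\si(x_i)=0$, $\langle x_i,x_j\rangle=0$ and $\langle x_i,y_j\rangle=\delta_{ij}$. Then the $x_i$ are homotopic to disjoint locally flat embedded spheres that have trivial normal bundles and geometrically dual immersed spheres.
\end{theorem}

\begin{proposition}\label{prop:embed}
If $d=2$ and \eqref{A} and \eqref{B} hold, then $Y$ embeds in $S^4$.
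\end{proposition}

\begin{proof}
Represent the classes of Proposition~\ref{prop:hyperbolic} by immersed spheres. Their normal Euler numbers are even by~\eqref{eq:wall}, so we can add local kinks to make these numbers zero. Then~\eqref{eq:wall} gives $2\si(x_i)=0$ in $\Lambda$, and hence $\si(x_i)=0$.

Apply Theorem~\ref{thm:freedman}, and let $W$ be the result of surgery on the $m$ embedded spheres. The dual spheres show that the meridians of these spheres are null-homotopic in their complement. So $\pi_1(W)\cong\Z/2$, and the map $\pi_1(Y)\to\pi_1(W)$ is still $\varphi$. Also, $\chi(W)=\chi(V)-2m=2$.

By Lemma~\ref{lem:simply}, the closed manifold $W\cup_Y(N\times I)$ is simply connected. Its Euler characteristic is $2$, so it is a homotopy 4--sphere. It is homeomorphic to $S^4$ by Freedman's theorem~\cite{freedman}, and it contains $Y$ with a bicollar.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\

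We can now assemble the classification.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each manifold in the statement has fibers with invariants $(p,q)$ and $(p',q')$. If it embeds, then \eqref{A} and \eqref{B} hold by Theorem~\ref{thm:obstruction}. Conversely, if \eqref{A} and \eqref{B} hold, then $Y(r,r')$ embeds by Proposition~\ref{prop:embed}. Since $Y(r,r')$ contains $N(r,r')$, Lemma~\ref{lem:double} embeds all the others.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pretzel}]
Suppose that the manifold embeds and that $a<b$ both occur among the $a_i$. By Theorem~\ref{thm:obstruction} and Example~\ref{ex:integer},
$$1\le\frac b2-\frac a2\le2\qquad\text{and}\qquad\frac a2\equiv\pm\frac b2\pmod 8.$$
The plus sign is impossible, so $a/2+b/2\equiv0\pmod8$. Parity forces $b/2=a/2+2$, and then $a/2\equiv3\pmod4$. Thus $(a,b)=(8m+6,8m+10)$. In particular, any two distinct values differ by $4$, so there are at most two values.

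Conversely, $N(a)$ is a solid torus and lies in $S^3$. By Lemma~\ref{lem:double}, $Y_g(a,\dots,a)$ embeds smoothly. The integers $8m+6$ and $8m+10$ have greatest common divisor $2$ and satisfy \eqref{A} and \eqref{B}, so Theorem~\ref{thm:main} applies to them. Their values of $\lambda$ are $4m+3$ and $4m+5$, so Theorem~\ref{thm:obstruction} rules out a smooth embedding.
\end{proof}

\section{The remaining cases}\label{section:remaining}

The hypothesis $\gcd(p,p')=2$ was used twice. In Lemma~\ref{lem:plus}, it matches the first homology of the complement with the group $\Z/2$. In Lemma~\ref{lem:minus}, it makes the twisted homology cyclic at every odd prime. The second property also fails when a pair of fibers of odd multiplicity is added. Theorem~\ref{thm:obstruction} still applies in these situations, but our construction does not.

\begin{question}
Which manifolds $Y(p/q,p'/q')$ embed in $S^4$ when $\gcd(p,p')$ is even and greater than $2$? If $Y(r_1,\dots,r_k)$ embeds, does it still embed after a pair of fibers of odd multiplicity is added?
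\end{question}

Our embeddings depend on Freedman's work, and we do not know when they can be replaced by smooth ones. The fraction $18/7=[2,-2,-4]$ has $\lambda=-1$ and $\xi=0$. So $Y(2,18/7)$ embeds by Theorem~\ref{thm:main}, and it also satisfies the smooth condition in Theorem~\ref{thm:obstruction}.

\begin{question}
Does $Y(2,18/7)$ embed smoothly in $S^4$?
\end{question}

\end{document}
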